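\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{problem}[thm]{Problem}
\def\F{\mathcal F}
\def\HH{\mathcal H}
\def\Z{\mathcal Z}
\def\E{\mathbb E}
\def\eps{\varepsilon}
\def\chib{\chi_{\rm big}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Almost splittable coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\hfill {\em\small Bis repetita placent.}

\hfill {\small (after Horace)}

\begin{abstract}
Arbitrarily thick coverings of the plane with unit disks may fail to split into two coverings. For classes of coverings that do split, it is conjectured that the number of parts can be made proportional to the thickness. We prove a theorem of Erd\H os--Stone type that addresses both situations. Let $\F$ be any hereditary family of hypergraphs, and let $\chi$ be the least number of colors with which its large edges can be properly colored. Then, for every $k$, the vertices can be $k$-colored so that {\em every} edge of size at least $Lk$ contains more than $(\frac1{\chi-1}-\eps)k$ colors, where $L=L(\F,\eps)$. The fraction $\frac1{\chi-1}$ is optimal for every $\F$. For $\chi=2$, this is the linear conjecture up to an $\eps$-fraction of the colors; its exact form remains open. We also prove a half-integral version of Pach's disproved conjecture, with a linear bound. For every open plane convex body $C$, every $m$-fold covering of the plane with translates of $C$ contains $\Omega(m)$ coverings that together use no translate more than {\em twice}.
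\end{abstract}

\section{Introduction}

A family of sets is an {\em $m$-fold covering} of $P$ if no point of $P$ lies in fewer than $m$ of its members. One may think of the members as the ranges of sensors whose batteries last for one unit of time. A partition into $k$ coverings is then a schedule that keeps $P$ under observation for $k$ units of time.

In 1980, Pach~\cite{P80} conjectured that all sufficiently thick coverings of the plane with translates of a convex body split into two coverings. This holds for open convex polygons~\cite{P86,TT07,PT10}, for which an $m$-fold covering even splits into $\Omega(m)$ coverings~\cite{GV}. Pach and P\'alv\"olgyi~\cite{PP} showed that it fails for the unit disk. Two questions remain. How much of the conjecture survives for the shapes that violate it? And, when two parts can be guaranteed, is there a general reason why linearly many can?

\smallskip

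Both questions are about hypergraphs. The members of a covering are the vertices, and the members that contain a given point form an edge. All our hypergraphs are finite. A hypergraph is {\em $m$-heavy} if each edge has at least $m$ vertices. Its {\em trace} on a vertex set $X$ has the edges $e\cap X$. A family $\F$ of hypergraphs is {\em hereditary} if it is closed under deleting edges and taking traces. An edge {\em sees} the colors of its vertices. Let $m_k(\F)$ be the least $m$ for which every $m$-heavy member of $\F$ has a $k$-coloring in which each edge sees all $k$ colors.

\begin{problem}[\cite{PP,PPT}]\label{prob}
Let $\F$ be hereditary, with $m_2(\F)<\infty$. Is $m_k(\F)$ finite for every $k$? Is $m_k(\F)=O(k)$?
\end{problem}

Berge~\cite{B} proved that $m_2=2$ implies $m_k=k$. The survey~\cite{survey} lists this as the only general positive result. Very recently, P\'alv\"olgyi~\cite{P26} constructed families with $m_3\ge(\frac83-o(1))m_2$. He also showed that $m_2<\infty$ guarantees $\eps$-nets of size $O(1/\eps)$, which is a necessary condition for linear growth. Such a net is a {\em single} small set that meets all large edges.

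Following~\cite{survey}, let $\chib(\F)$ be the least $r$ such that, for some $h$, every $h$-heavy member of $\F$ has an $r$-coloring without monochromatic edges. Thus $m_2(\F)<\infty$ means $\chib(\F)\le2$. Our main result says that this one number determines how many colors the large edges can be made to see, and that edges of {\em linear} size already come arbitrarily close to the optimum.

\begin{thm}\label{main}
Let $\F$ be a hereditary family with $\chib(\F)=q+1$, where $1\le q<\infty$.
\begin{enumerate}
\item[(i)] For every $\eps>0$ there is an $L$ such that, for every $k$, every $Lk$-heavy member of $\F$ has a $k$-coloring in which each edge sees more than $(\frac1q-\eps)k$ colors.
\item[(ii)] For every $k$ there is an $m$ such that every $m$-heavy member of $\F$ has a $k$-coloring in which each edge sees at least $\lceil k/q\rceil$ colors. There are no $k$ and $m$ for which $\lceil k/q\rceil+1$ colors can be guaranteed.
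\end{enumerate}
\end{thm}

Nearly all colors can be reached if a vertex is allowed to carry $q$ of them.

\begin{thm}\label{lists}
For every $\F$ as above, there is a $\kappa$ with the following property. If $k\ge1$ and $0<\eps\le\frac12$, then in every $k\eps^{-\kappa}$-heavy member of $\F$, the vertices can be given at most $q$ out of $k$ colors each, so that every edge sees more than $(1-\eps)k$ colors.

With $q-1$ colors per vertex, no lower bound on the edge sizes guarantees more than $k-\lfloor k/q\rfloor$ colors.
\end{thm}

The case $q=1$ gives an approximate answer to the second question of Problem~\ref{prob}.

\begin{cor}\label{two}
If $\F$ is hereditary and $m_2(\F)<\infty$, then there is a $\kappa$ such that, for all $k$ and $0<\eps\le\frac12$, every $k\eps^{-\kappa}$-heavy member of $\F$ has a $k$-coloring in which each edge sees more than $(1-\eps)k$ colors.
\end{cor}

In other words, whenever thick coverings split into two, an $m$-fold covering can be operated for $\Omega(m)$ units of time so that each point is observed $99\%$ of the time. Setting $\eps=1/k$ gives $m_k(\F)\le k^{\kappa+1}$ as a by-product. We do {\em not} prove that $m_k(\F)=O(k)$.

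\smallskip

Let us return to the plane. Dam\'asdi and P\'alv\"olgyi~\cite{DP3} proved that $\chib\le3$ for the translates of any convex body. Here we can remove the $\eps$ from Theorem~\ref{lists} and keep the bound linear.

\begin{thm}\label{twice}
For every open plane convex body $C$, there is an $L$ with the following property. For every $k$, every $Lk$-fold covering of the plane with translates of $C$ contains $k$ coverings such that no member belongs to more than two of them.
\end{thm}

By~\cite{PP}, ``two'' cannot be replaced by ``one,'' however thick the covering is. Running each of the $k$ coverings for half a unit of time, we see that an $m$-fold covering can observe the plane without interruption for time $\Omega(m)$, provided that each sensor may be switched on a second time. If it may not, Theorem~\ref{main} tells us what can be achieved.

\begin{cor}\label{half}
For every open plane convex body $C$ and every $\eps>0$, there is an $L$ such that, for every $k$, every $Lk$-fold covering of the plane with translates of $C$ can be partitioned into $k$ subfamilies, more than $(\frac12-\eps)k$ of which cover any given point. For the unit disk, the constant $\frac12$ is best possible.
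\end{cor}

In the same way, finite coverings with disks of arbitrary radii achieve $\frac13-\eps$, since they satisfy $\chib\le4$~\cite{S}. For coloring points with respect to disks we have $\chib=4$~\cite{DP4}, so there the optimal fraction is exactly $\frac13$.

\smallskip

The paper is organized as follows. In Section~\ref{sec:sparse}, we show that hereditary colorability forces a kind of sparsity. In Section~\ref{sec:spread}, we use this to spread every large edge over many color classes. In Section~\ref{sec:fraction}, we alternately refine and merge color classes, until each edge sees a positive fraction of a linear number of colors. Section~\ref{sec:opt} raises this fraction to its optimal value. The geometric results are proved in Section~\ref{sec:geo}, and Section~\ref{sec:open} contains open problems.

In Sections~\ref{sec:sparse}--\ref{sec:opt}, we fix integers $r,h\ge2$ and a hereditary family $\F$ whose $h$-heavy members are properly $r$-colorable. We put $q=r-1$, and $\HH$ denotes an arbitrary member of $\F$. Thus,
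\begin{quote}
$(*)$ every set $X$ of vertices of $\HH$ has an $r$-coloring in which no set $e\cap X$ of size at least $h$ is monochromatic.
\end{quote}
By heredity, anything proved for all $\HH$ can be applied inside each class of a coloring. {\em Constants} depend only on $r$ and $h$. Color classes may be empty, $[k]=\{1,\ldots,k\}$, and $\log$ is to the base $2$.

\numberwithin{thm}{section}
\section{A sparse weighting of the pairs}\label{sec:sparse}

In geometric problems, one usually starts from a sparse Delaunay graph. An abstract family has no such graph, as $(*)$ puts no restriction on edges with fewer than $h$ vertices. The next lemma provides a substitute. If $w$ is a function on the pairs of vertices, let $w(Y)$ denote its sum over the pairs contained in $Y$.

\begin{lem}\label{sparse}
There are constants $s\in\mathbb N$ and $0<\gamma<1$ such that the pairs of vertices of $\HH$ have a nonnegative weighting $w$ with $w(Y)\le|Y|$ for every vertex set $Y$, and $w(e)\ge\gamma$ for every edge $e$ of size exactly $s$.
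\end{lem}

We apply $(*)$ to a random sample and exploit that the colors carry little information. The proof of the $\eps$-net theorem in~\cite{P26} starts from the same idea.

\begin{proof}
Set
$$s=12r^3(h+2),\qquad p=\frac1{2s^2},\qquad \eta=\frac p{4r},\qquad \gamma=\frac{\eta^s}{s^4}.$$
The nonnegative weightings with $w(Y)\le|Y|$ for all $Y$ form a compact convex set. By the minimax theorem, it suffices to find, for each probability distribution $\mu$ on the edges of size $s$, such a weighting with $\sum_e\mu(e)w(e)\ge\gamma$.

Let $d(v)$ be the $\mu$-probability that an edge contains $v$, and $d(u,v)$ the probability that it contains both $u$ and $v$. Then $\sum_vd(v)=s$. Discard the vertices with $d(v)=0$, and order the others so that $d$ is nonincreasing. For $u<v$, put $w(uv)=d(u,v)/(s\,d(v))$. The total weight between a vertex and its predecessors is at most $1$, so $w(Y)\le|Y|$. It remains to prove that
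\begin{equation}\label{goal}
\sum_{u<v}\frac{d(u,v)^2}{d(v)}\ge\frac{\eta^s}{s^3}.
\end{equation}

For every vertex set $X$, fix a coloring as in $(*)$. Now choose $X$ at random, taking each vertex independently with probability $p$. Let the {\em label} $\ell(v)$ be the color of $v$ if $v\in X$, and $0$ otherwise. Let $P_v(i)$ be the conditional probability that $\ell(v)=i$, given the labels of all earlier vertices. Put $x_v=1-P_v(0)$, so that $\E x_v=p$.

\smallskip
{\bf Step 1:} {\em Some color $c\in[r]$ satisfies}
\begin{equation}\label{open}
\sum_vd(v)\Pr[P_v(c)\ge\eta]\ge h+2.
\end{equation}
Let $g(x)=-x\ln x-(1-x)\ln(1-x)$ and $D(x)=x\ln\frac xp+(1-x)\ln\frac{1-x}{1-p}$. The entropy of $\ell(v)$ given the earlier labels is at most $\E g(x_v)+p\ln r$. The labels on an initial segment $Y$ determine $X\cap Y$, so their joint entropy is at least $|Y|g(p)$. Since $\E D(x_v)=g(p)-\E g(x_v)$, the chain rule gives
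$$\sum_{v\in Y}\E D(x_v)\le|Y|\,p\ln r.$$
Choose $v$ with probability $d(v)/s$, independently of $X$, and let $x=x_v$. As $d$ is a nonnegative combination of the indicator functions of initial segments, we get $\E D(x)\le p\ln r$.

We have $D(x)\ge0$ and $D(x)\ge x\ln\frac xp-x$. Hence $D(x)\ge2x\ln r$ if $x\ge3r^2p$, and these values contribute at most $p/2$ to $\E x=p$. The values below $p/4$ contribute at most $p/4$. The values in between therefore contribute at least $p/4$, and so $\Pr[x\ge p/4]\ge1/(12r^2)$. If $x_v\ge p/4$, then $P_v(c)\ge\eta$ for some $c\in[r]$. Averaging over $c$ yields (\ref{open}).

\smallskip
{\bf Step 2:} {\em Trying to make an edge monochromatic.}
Call $v$ {\em open} if $P_v(c)\ge\eta$, and {\em stuck} if it is not open and $P_v(0)<\frac12$. Define
$$
(f_v,\xi_v)=\begin{cases}
\big(1,\ \mathbf 1[\ell(v)=c]/P_v(c)\big)&\text{if $v$ is open,}\\
\big(-s,\ 1\big)&\text{if $v$ is stuck,}\\
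\big(0,\ \mathbf 1[\ell(v)=0]/P_v(0)\big)&\text{otherwise.}
\end{cases}
$$
The earlier labels determine $f_v$, and, given these labels, $\xi_v$ has mean $1$. In particular, every product of distinct variables $\xi_v$ has mean $1$. Also, $0\le\xi_v\le1/\eta$. By Markov's inequality, $v$ is stuck with probability at most $2p$, so (\ref{open}) implies
\begin{equation}\label{lower}
\sum_vd(v)\,\E f_v\ge h+2-2ps^2=h+1.
\end{equation}

For $e$ in the support of $\mu$, put $Z_e=\prod_{u\in e}\xi_u$ and $Z_{e,v}=\prod_{u\in e,\,u<v}\xi_u$. We claim that $Z_e>0$ implies $\sum_{v\in e}f_v\le h$. This is clear if $e$ has a stuck vertex. Otherwise, the open vertices of $e$ have label $c$ and the others have label $0$. Then $e\cap X$ is monochromatic, so fewer than $h$ vertices of $e$ are open.

Averaging out the factors of $Z_e$, starting from the last one, we obtain $\E[Z_ef_v]=\E[Z_{e,v}f_v]$ for $v\in e$. Thus $\sum_{v\in e}\E[Z_{e,v}f_v]\le h$. Put $W_v=\sum_{e\ni v}\mu(e)Z_{e,v}/d(v)$ and average over $e$:
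\begin{equation}\label{upper}
\sum_vd(v)\,\E[W_vf_v]\le h.
\end{equation}

\smallskip
{\bf Step 3:} {\em The variance of $W_v$.}
Subtract (\ref{upper}) from (\ref{lower}). Since $|f_v|\le s$ and $\E W_v=1$, the Cauchy--Schwarz inequality gives
$$1\le s\sum_vd(v)\,\E|W_v-1|\le s^{3/2}\Big(\sum_vd(v)\Var W_v\Big)^{1/2}.$$
Now $\Var W_v$ is the average of $\E[Z_{e,v}Z_{e',v}]-1$ over two independent edges $e,e'$, drawn from $\mu$ conditioned on containing $v$. This quantity is always at most $\eta^{-s}$, and it vanishes unless $e$ and $e'$ have a common vertex before $v$. Hence
$$\Var W_v\le\eta^{-s}\sum_{u:\,u<v}\frac{d(u,v)^2}{d(v)^2},$$
and (\ref{goal}) follows.
\end{proof}

\section{Spreading the edges}\label{sec:spread}

We first treat edges of bounded size, combining Clarkson--Shor sampling~\cite{CS} with greedy coloring.

\begin{lem}\label{medium}
There is an integer constant $A\ge s$ such that, for all positive integers $t$ and $J$, $\HH$ has a coloring with $AJ2^{st}$ colors in which every edge $e$ with $s2^t\le|e|\le2^J$ has at most $2^{-t}|e|$ vertices of each color.
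\end{lem}

\begin{proof}
For $y=2,4,\ldots,2^J$, let $X$ contain each vertex independently with probability $1/y$. Let $w^X$ be the weighting from Lemma~\ref{sparse} for the trace on $X$, extended by zeros, and let $w_y=y\,\E w^X$. Then $w_y(Y)\le y\,\E|X\cap Y|=|Y|$. So $w=\sum_yw_y$ satisfies $w(Y)\le J|Y|$ for all $Y$.

Repeatedly removing a vertex of smallest weighted degree, we find an order in which the weight between each vertex and its predecessors is at most $2J$. Color the vertices in this order with $N=AJ2^{st}$ colors. Each vertex takes a color for which its total weight to the earlier vertices of that color is smallest. Then every monochromatic set $T$ satisfies $w(T)\le2J|T|/N$.

Let $e$ be as in the lemma, and choose $y$ with $y/2<|e|\le y$. Suppose that $T\subseteq e$ is monochromatic and $|T|>2^{-t}|e|\ge s$. The probability that $X\cap e$ is an $s$-element subset of $T$ is at least
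$$\binom{|T|}sy^{-s}\Big(1-\frac1y\Big)^y\ge\frac14\Big(\frac{|T|}{sy}\Big)^s\ge\frac{2^{-st}}{4(2s)^s}.$$
In that event, $w^X(T)\ge\gamma$. Consequently,
$$\frac{y\gamma\,2^{-st}}{4(2s)^s}\le w(T)\le\frac{2y\,2^{-st}}A,$$
which is impossible if $A>8(2s)^s/\gamma$.
\end{proof}

In an abstract family, a huge edge need not contain an edge of moderate size. To handle all sizes at once, we use $(*)$ again. We say that a coloring {\em $y$-splits} an edge if at least two colors occur on it at least $y$ times each.

\begin{claim}\label{obs}
Given a partition of the vertices, color each part with the colors $1,\ldots,r$ according to $(*)$. The result $y$-splits every edge that meets at least $ry$ parts in at least $h$ vertices each.
\end{claim}

\begin{proof}
Take the most frequent color on the edge. Each of the $ry$ parts supplies a vertex of another color, so a second color occurs at least $y$ times.
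\end{proof}

\begin{lem}\label{huge}
There is an integer constant $a\ge2$ such that, for every integer $y\ge2$, $\HH$ has an $r$-coloring that $y$-splits all edges of size at least $y^a$.
\end{lem}

If the lemma holds for all $y\ge z$, then applying it $t$ times, always inside the classes obtained so far, gives the following.
\begin{quote}
$(**)$ There is a coloring with $r^t$ colors in which every edge of size at least $z^{a^t}$ meets $2^t$ classes in at least $z$ vertices each.
\end{quote}

\begin{proof}
Fix $n$ and consider the members of $\F$ with at most $n$ vertices. We use {\em downward} induction on $y$. There is nothing to prove if $y^a>n$.

Put $z=y^a$, $t=\lceil\log(2ry)\rceil$, and $J=a^{t+1}y$, so that $2^J\ge z^{a^t}$. As $z>y$, we may use $(**)$. Take the common refinement of that coloring and the coloring from Lemma~\ref{medium}. The number of its classes is
$$N=r^tAJ2^{st}\le Aay\,(4ry)^{s+\log(ra)}.$$
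Since $y\ge2$, we have
$$2hN\le y^{1+\log(2hAa)+(1+\log(4r))(s+\log(ra))}\le y^a,$$
provided that $a$ is a sufficiently large constant. This choice does not depend on $n$ or $y$.

Let $|e|\ge y^a$. By Claim~\ref{obs}, it suffices to find $ry$ classes that meet $e$ in at least $h$ vertices. If $|e|>2^J$, then $2^t$ classes of the first coloring meet $e$ in at least $z\ge hN$ vertices, and each of them contains a suitable class of the refinement. If $|e|\le2^J$, then Lemma~\ref{medium} applies to $e$, because $|e|\ge N\ge s2^t$. The classes that meet $e$ in fewer than $h$ vertices account for at most $hN\le|e|/2$ vertices. The remaining vertices need at least $2^{t-1}\ge ry$ classes.
\end{proof}

Thus $(**)$ holds for all integers $z\ge2$ and $t\ge1$. A {\em load} on an edge $e$ is a function $e\to[0,1]$. The load of a vertex set is the sum of the values on its intersection with $e$.

\begin{lem}\label{spread}
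There is an integer constant $b$ such that, for all positive integers $t$ and $j$, $\HH$ has a coloring with at most $j2^{bt}$ colors and with the following property. For every edge $e$ and every real $y$ with $s2^t\le y\le\min(|e|,2^j)$, there is a load of total $y$ on $e$ that gives each color class at most $2^{-t}y$.
\end{lem}

\begin{proof}
Take the common refinement of the colorings from $(**)$ with $z=2^j$ and from Lemma~\ref{medium} with $J=a^tj$. It has $Aj(2^sra)^t\le j2^{bt}$ classes, for a suitable $b$. If $|e|\le2^J$, use the constant load $y/|e|$. Otherwise, put load $2^{-t}y$ on each of the $2^t$ classes provided by $(**)$.
\end{proof}

\section{Seeing a positive fraction of the colors}\label{sec:fraction}

The next theorem is an abstract counterpart of results of Aloupis {\em et al.}~\cite{A} on disks and other geometric ranges.

\begin{thm}\label{fraction}
There is a constant $\delta>0$ such that, for every $m$, $\HH$ has an $m$-coloring in which every edge of size at least $m$ sees at least $2\delta m$ colors.
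\end{thm}

Lemma~\ref{spread} alone would use polynomially many colors. We apply it in small steps instead, and merge classes at random after each step. The idea comes from Doron, Moshkovitz, Oh, and Zuckerman~\cite{DMOZ}, who condense weak random sources by walks on lossless expanders.

\begin{proof}
Put $B=10b+2$. Choose a constant $j_0\ge22$ such that all $j\ge j_0$ satisfy
\begin{equation}\label{j0}
(j+1)^B\le2j^B\qquad\text{and}\qquad 2sj^6(j+1)^B\le2^j.
\end{equation}
At the cost of decreasing $\delta$, we may assume that $m=2^n$ with $n\ge j_0$, and that $\HH$ is $m$-heavy. For $j=n,n-1,\ldots,j_0$, we construct a coloring with $K_j=(j+1)^Bm/2^j$ colors such that every edge carries a load with these properties:
\begin{enumerate}
\item every color class has load at most $2^j$;
\item the total load is at most $m$ and at least $m-11m\sum_{i=j+1}^ni^{-2}$.
\end{enumerate}
This suffices. Indeed, $K_{j_0}\le m$ by (\ref{j0}), and for $j=j_0$ the total load is at least $m/2$. So every edge sees at least $m/2^{j_0+1}$ colors.

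For $j=n$, use a single color and the constant load $m/|e|$. Suppose that the coloring has been constructed for some $j>j_0$, and set
$$t=\lceil4\log j\rceil,\qquad\Delta=j^B,\qquad M=m/2^{j-1},\qquad u=\lceil M/j^2\rceil.$$
Then $j^4\le2^t<2j^4$, and $K_j\le K_{j-1}=\Delta M$ by (\ref{j0}). Apply Lemma~\ref{spread} inside each class. This cuts the class into at most $j2^{bt}\le j^{5b+1}=\sqrt\Delta$ {\em pieces}. Give every piece a new color from $[\Delta M]$, uniformly and independently.

For a set $S$ of $M$ new colors, call an old class {\em $S$-exceptional} if at least $8j^2$ of its pieces get a color from $S$. This has probability at most $(\sqrt\Delta/\Delta)^{8j^2}=\Delta^{-4j^2}$, independently for different classes. As $u\le M\le\Delta M/2$, the probability that some $S$ has $u$ exceptional classes is at most
$$\binom{\Delta M}M\binom{K_j}u\Delta^{-4j^2u}\le(3\Delta)^{2M}\Delta^{-4M}<1.$$
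Fix an outcome in which every $S$ has at most $u-1<M/j^2$ exceptional classes. This is the new coloring.

Given an edge $e$, we modify its load in three steps. First, erase the load on the old classes whose load is below $s2^t$. By (\ref{j0}), we lose at most $2sj^4K_j\le m/j^2$.

Every other old class $U$ has a load $y$ with $s2^t\le y\le\min(|e\cap U|,2^j)$. In the second step, we use Lemma~\ref{spread} to redistribute this load within $e\cap U$, so that each piece gets at most $y/j^4$.

Now fewer than $M$ new colors have load exceeding $2^{j-1}$. Choose a set $S$ of $M$ new colors that contains all of them, and erase the load on $S$. The $S$-exceptional classes lose at most $2^jM/j^2=2m/j^2$ altogether. Every other class loses at most an $8j^2/j^4$ fraction of its load, which adds up to at most $8m/j^2$. The total loss is at most $11m/j^2$, so properties 1 and 2 hold for $j-1$.
\end{proof}

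\begin{cor}\label{groups}
For all positive integers $K$ and $L$, the vertices of $\HH$ can be partitioned into $K$ parts so that every edge of size at least $KL$ meets at least $\delta K$ parts in at least $\delta L$ vertices each.
\end{cor}

\begin{proof}
Apply Theorem~\ref{fraction} with $m=KL$, and divide the colors into $K$ groups of size $L$. The groups in which an edge sees fewer than $\delta L$ colors account for at most $\delta KL$ colors. The edge sees at least $\delta KL$ further colors, and these occupy at least $\delta K$ groups.
\end{proof}

\section{The optimal fraction -- Proofs of Theorems~\ref{main} and~\ref{lists}}\label{sec:opt}

We begin with exact statements whose bounds are not linear. The recursion in the next proof is borrowed from the work of Hirt and Maurer~\cite{HM} on multiparty computation. For $r=2$ it is repeated halving, a standard device in this area; see, e.g.,~\cite{CKMU}.

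\begin{lem}\label{exact}
There is an integer constant $\alpha$ such that, for every $N$, each vertex of $\HH$ can be given at most $q$ colors from $[N]$ so that every edge of size at least $N^\alpha$ sees all $N$ colors.
\end{lem}

\begin{proof}
Put $A'=\lceil r/\delta\rceil\lceil h/\delta\rceil$. For every positive integer $y$, some $r$-coloring $y$-splits all edges of size at least $A'y$. To see this, apply Corollary~\ref{groups} with $K=\lceil r/\delta\rceil y$ and $L=\lceil h/\delta\rceil$, and then Claim~\ref{obs}. Choose $\alpha$ with $A'(1-\frac1{2r})^\alpha\le1$.

We use induction on $N$. If $N\le q$, give every vertex all colors. Otherwise, take disjoint sets $I_1,\ldots,I_r\subseteq[N]$ of size $\lfloor N/r\rfloor\ge N/(2r)$, and put $y=(N-\lfloor N/r\rfloor)^\alpha$. As $A'y\le N^\alpha$, some $r$-coloring $y$-splits all edges of size at least $N^\alpha$. Apply the induction hypothesis in its $i$th class, with the color set $[N]\setminus I_i$. Each such edge sees all of $[N]\setminus I_i$ for two different values of $i$, and hence sees all of $[N]$.
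\end{proof}

We can now describe exactly which sets of colors the large edges can be forced to escape. The first half of the proof follows the Union Lemma of~\cite{DP3}.

\begin{lem}\label{escape}
Let $\Z$ be a nonempty family of subsets of $[k]$. If $[k]$ is not the union of at most $q$ members of $\Z$, then $\HH$ has a $k$-coloring in which no edge of size at least $|\Z|^\alpha$ has all its colors in one member of $\Z$.

Conversely, suppose that $[k]$ is such a union and $\chib(\F)=q+1$. Then, for every $m$, some $m$-heavy member of $\F$ has, in each of its $k$-colorings, an edge with all its colors in one member of $\Z$.
\end{lem}

\begin{proof}
By Lemma~\ref{exact}, we can assign at most $q$ members of $\Z$ to each vertex so that, in every edge of size at least $|\Z|^\alpha$, every $Z\in\Z$ is assigned to some vertex. Give each vertex a color outside the union of its assigned sets.

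For the converse, let $[k]=Z_1\cup\cdots\cup Z_q$, and take an $m$-heavy member of $\F$ that is not properly $q$-colorable. Given a $k$-coloring, replace each color by the index of a set $Z_i$ that contains it. Some edge becomes monochromatic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
The set $[k]$ can be covered by $q$ sets of size $\lceil k/q\rceil$, but not by $q$ sets of size $\lceil k/q\rceil-1$. Apply Lemma~\ref{escape} to the family of all sets of each of these two sizes. Note that $m=2^{\alpha k}$ suffices.
\end{proof}

To obtain linear bounds, we use these results only for a {\em constant} number $t$ of colors, inside each part of Corollary~\ref{groups}. The parts are then linked by a random sampler, much as in Bracha's committee method~\cite{Br}.

\begin{claim}\label{sampler}
Let $0<\eps\le\theta\le1$ and $t=\lceil1/(\delta\eps^2)\rceil$. For every $k$, there is a map $\varphi:[k]\times[t]\to[k]$ with the following property. If $Z\subseteq[k]$ and $|Z|\le(\theta-\eps)k$, then fewer than $\delta k$ indices $i$ satisfy $|\{j:\varphi(i,j)\in Z\}|\ge\theta t$.
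\end{claim}

\begin{proof}
Choose $\varphi$ uniformly at random. For fixed $Z$, Hoeffding's inequality shows that an index $i$ satisfies the last condition with probability at most $\exp(-2\eps^2t)\le\exp(-2/\delta)$. These events are independent. Summing over all $Z$ and all sets of at least $\delta k$ indices, we find that the probability of failure is at most $4^k\exp(-2k)<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
We may assume that $\eps\le1/q$. Take $t$ and $\varphi$ from Claim~\ref{sampler} with $\theta=1/q$, and put $L=\lceil2^{\alpha t}/\delta\rceil$. Let $V_1,\ldots,V_k$ be the partition from Corollary~\ref{groups} with $K=k$. By part (ii), each $V_i$ has a $t$-coloring in which every trace of size at least $\delta L$ sees at least $t/q$ colors. A vertex of $V_i$ with color $j$ gets the final color $\varphi(i,j)$.

Let $Z$ be the set of final colors seen by an edge of size at least $Lk$. For at least $\delta k$ indices $i$, at least $t/q$ values of $j$ satisfy $\varphi(i,j)\in Z$. Hence $|Z|>(\frac1q-\eps)k$.
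\end{proof}

\begin{proof}[Proof of Theorem~\ref{lists}]
Repeat the last proof with $\theta=1$ and $L=\lceil t^\alpha/\delta\rceil$, using Lemma~\ref{exact} in each $V_i$. Every vertex receives at most $q$ final colors, and every edge of size at least $Lk$ sees more than $(1-\eps)k$ of them. Since $\eps\le\frac12$, we have $L\le\eps^{-\kappa}$ for a constant $\kappa$.

For the second assertion, take an $m$-heavy member of $\F$ that is not properly $q$-colorable, and fix $q$ disjoint groups of $\lfloor k/q\rfloor$ colors. A vertex with at most $q-1$ colors avoids some group. Mark it with the index of such a group. Some edge has all its vertices marked alike, so it misses an entire group.
\end{proof}

Note that the positive assertions used only that $\chib(\F)\le q+1$.

\section{Using each translate twice -- Proof of Theorem~\ref{twice}}\label{sec:geo}

We need one more general statement, with $\F$ and $q$ as before.

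\begin{prop}\label{union}
Suppose that the edges of $\HH\in\F$ can be divided into $R$ types, each of which forms a hypergraph in some hereditary family with $m_k\le y$. Then each vertex can be given at most $q$ colors from $[k]$ so that every edge of size at least $\lceil y/\delta\rceil\lceil R^\alpha/\delta\rceil$ sees all $k$ colors.
\end{prop}

\begin{proof}
Apply Corollary~\ref{groups} with $K=\lceil y/\delta\rceil$ and $L=\lceil R^\alpha/\delta\rceil$, and then Lemma~\ref{exact} with $N=R$ inside each part. We obtain vertex sets $X_1,\ldots,X_R$ such that no vertex lies in more than $q$ of them, and every edge of size at least $KL$ has at least $y$ vertices in each. For every $i$, color $X_i$ with $k$ colors so that the traces of all such edges of type $i$ see every color. A vertex keeps all the colors it has received.
\end{proof}

We use two known theorems.

\smallskip
{\bf A.} (Dam\'asdi and P\'alv\"olgyi~\cite{DP3}.) {\em For every plane convex body $C$, open or closed, there is an $h$ such that every finite point set has a $3$-coloring in which no translate of $C$ with at least $h$ points is monochromatic.}

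\smallskip
A hypergraph on an ordered vertex set is {\em ABA-free} if there are no edges $e,f$ and vertices $v_1<v_2<v_3$ with $v_1,v_3\in e\setminus f$ and $v_2\in f\setminus e$. These hypergraphs form a hereditary family.

\smallskip
{\bf B.} (Keszegh and P\'alv\"olgyi~\cite{KP}.) {\em ABA-free hypergraphs satisfy $m_k\le2k-1$.}

\smallskip
We first prove the finite, dual form of Theorem~\ref{twice}.

\medskip
\noindent{\bf Theorem~\ref{twice}'.} {\em For every open plane convex body $C$, there is an $L$ with the following property. For every $k$, each point of a finite set $P$ can be given at most two colors from $[k]$ so that every translate of $C$ containing at least $Lk$ points sees all $k$ colors.}

\begin{proof}
By John's theorem, after an affine transformation, $C$ lies between the open disks of radii $1$ and $2$ around the origin. Partition the plane into a grid of squares of side $\frac14$. A translate of $C$ meets at most $18^2$ squares, so it is enough to treat the case where $P$ lies in a single square $Q$.

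Fix $12$ equally spaced unit vectors. For each of them, $u$, let $C_u=C+\{\lambda u:\lambda\ge0\}$. Suppose that $C+x$ contains a point $z\in Q$. Choose $u$ within $15^\circ$ of $x-z$ (arbitrarily, if $x=z$). The ray from any point of $Q$ in the direction $u$ passes within distance $2\sin15^\circ+\sqrt2/4<1$ of $x$, so it meets $C+x$. If the point lies in $C_u+x$, then the opposite ray also meets $C+x$, and by convexity the point itself lies in $C+x$. Thus
$$Q\cap(C+x)=Q\cap(C_u+x).$$
We call $u$ the {\em type} of the edge $P\cap(C+x)$.

The edges of one type form an ABA-free hypergraph, as is essentially shown in~\cite{PP,KP}. We recall the argument. Rotate the plane so that $u$ points upwards, and order $P$ from left to right, breaking ties arbitrarily. Let $x$ be weakly to the left of $x'$. Take
$$p\in(C_u+x)\setminus(C_u+x')\qquad\text{and}\qquad p'\in(C_u+x')\setminus(C_u+x).$$
It suffices to show that $p$ is strictly to the left of $p'$. If it is not, then $p-x'$ and $p'-x$ lie in the vertical strip spanned by the segment from $p'-x'$ to $p-x$, and they are symmetric about its midpoint. So one of them lies on the segment or vertically above it. The segment is contained in $C_u$, hence so is that point, a contradiction.

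By {\bf A}, the hypergraphs defined on finite point sets by translates of $C$ form a hereditary family with $\chib\le3$. By {\bf B}, we may apply Proposition~\ref{union} with $q=2$, $R=12$, and $y=2k-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{twice} and Corollary~\ref{half}]
We have $p\in C+x$ if and only if $x\in-C+p$. Hence the hypergraph of a finite family of translates of $C$ is also defined by a finite point set and translates of $-C$. Repeated members cause no difficulty: after choosing one point for each edge, we can shrink $C$ slightly and perturb the translates without changing these edges. So Theorem~\ref{twice}', and Theorem~\ref{main}(i) with $q=2$, give the required colorings of any finite family, for the points that it covers at least $Lk$ times.

Now take an $Lk$-fold covering of the plane. Its members are open, so each closed square of the unit grid is covered $Lk$ times by finitely many members that meet it. Keep only these members. Then the requirement at any given point involves finitely many members, and any finite number of these requirements can be met. By compactness, all of them can be met at once. In Corollary~\ref{half}, the discarded members are distributed arbitrarily.

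Finally, for every $m$, there is an $m$-fold covering of the plane with open unit disks that does not split into two coverings~\cite{PP}. If it is partitioned into $k$ subfamilies, then some point is covered by at most $\lceil k/2\rceil$ of them. Otherwise, the first $\lceil k/2\rceil$ subfamilies and the remaining ones would form two coverings.
\end{proof}

\section{Open problems and concluding remarks}\label{sec:open}

The second question of Problem~\ref{prob} is equivalent to asking whether the factor $\eps^{-\kappa}$ in Corollary~\ref{two} can be replaced by a constant. Our colorings give every edge almost all colors, but we have no control over which ones it misses. Proposition~\ref{union} settles one general case. If $m_2(\F)<\infty$, and the edges of each member can be divided into a bounded number of types, taken from hereditary families with $m_k=O(k)$, then $m_k(\F)=O(k)$. Theorems~\ref{lists} and~\ref{twice} suggest the following form of the question for all chromatic numbers.

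\begin{problem}
Let $\F$ be hereditary, with $\chib(\F)=q+1$. Is there an $L$ such that, for every $k$, every $Lk$-heavy member of $\F$ has $k$ vertex sets, each meeting all edges, with no vertex in more than $q$ of them?
\end{problem}

We do not know the answer even for points and disks of arbitrary radii, where $q=3$.

The proof of Theorem~\ref{main}(i) gives $L=2^{O(1/\eps^2)}$. For $q=1$, Corollary~\ref{two} improves this to a polynomial in $1/\eps$.

\begin{problem}
Can $L$ in Theorem~\ref{main}(i) be chosen polynomial in $1/\eps$ for every $q$?
\end{problem}

\end{document}
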